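\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}
\numberwithin{equation}{subsection}
\newcommand{\QED}{\rule{0.4em}{2ex}}
\newenvironment{pff}{{\em Proof:}}{\hfill\QED\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\dimv}{\underline{\dim}\,}

\begin{document}
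\title[The Baumann--Kamnitzer--Knutson conjecture]{Counterexamples to the Baumann--Kamnitzer--Knutson Conjecture via Lexicographic Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baumann, Kamnitzer and Knutson conjectured that every module $M$ over a Dynkin preprojective algebra gives a coherent sheaf on a union of Mirkovi\'c--Vilonen cycles, whose twisted global sections are the cohomology of the variety of submodules of $M[t]/t^n$. We disprove this in every type where the preprojective algebra is wild: $A_r$ for $r\geq6$, $D_r$ for $r\geq5$, $E_6$, $E_7$ and $E_8$. Our basic counterexample is a direct sum of thin modules indexed by words, and each summand satisfies the conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $G$ be a simple, simply connected complex group with simply-laced Dynkin diagram $\Gamma$, and let $N$ be a maximal unipotent subgroup. The algebra $\C[N]$ has a basis indexed by the stable Mirkovi\'c--Vilonen (MV) cycles in the affine Grassmannian $\Gr$ of $G^\vee$. It has another basis given by the general modules over the preprojective algebra $\Lambda$ of $\Gamma$. In \cite{bkk}, Baumann, Kamnitzer and Knutson proposed a direct link between these two kinds of object. For a $\Lambda$-module $M$, let $\GG(M[n])$ be the projective variety of $\Lambda\otimes\C[t]$-submodules of $M[n]=M\otimes\C[t]/t^n$. They conjectured \cite[Conjecture 1.10]{bkk} that there is a coherent sheaf $\F_M$, supported on the stable MV cycles of weight $-\dimv M$, such that
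\[
H^0(\Gr,\F_M\otimes\OO(n))\cong H^\bullet(\GG(M[n]))
\]
for all $n$, as representations of the maximal torus of $G^\vee$.

\subsection{} Several results support this conjecture. For every $M$, the Euler characteristics of the varieties $\GG(M[n])$ are governed asymptotically by the same map that computes the Duistermaat--Heckman measures of MV cycles \cite[Theorems 1.4, 1.8]{bkk}. For the modules attached to cominuscule Schubert varieties, the Euler characteristics match the sections of $\OO(n)$ exactly \cite[Theorem 1.9]{bkk}. The appendix to \cite{bkk} checks further examples for $SL_5$ and $SL_6$ with $n=1,2$. The most general result we know is that of Hilburn, Kamnitzer and Weekes \cite{hkw}. They used the action of a Coulomb branch algebra to construct a sheaf when $M$ is a module over the path algebra of an orientation of $\Gamma$. We know of no earlier counterexample.

\subsection{} Our construction has a parallel in the theory of Lyndon bases for quiver Hecke algebras \cite{lec,kr2}, in the form given by Hill, Melvin and Mondragon \cite{hmm}. They order words lexicographically from the right. With this choice their cuspidal modules in simply-laced type are homogeneous in the sense of \cite{kr1}, so each can be read off from a single word. The standard modules are products of these small pieces, and they are controlled by triangularity in the lexicographic order.

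Our $\Lambda$-modules have a similar structure. The pieces are thin modules read off from words, and the product is the direct sum. Homomorphisms between the pieces are again triangular in the lexicographic order. The point is that there are $2^\ell$ words of length $\ell$, so a module of dimension only $2^\ell(\ell+1)$ carries a complete flag in $\C^{2^\ell}$. When two such flags are joined, the variety $\GG(M[n])$ acquires as many irreducible components as there are MV cycles in a large representation of $GL_{2^\ell}$. We bound this number from below by counting good words. Quiver Hecke algebras guide the choice of modules, but the proofs do not use them.

\subsection{} The main result is Theorem \ref{T:Main}. For each $\ell\geq1$ we construct a module $M_\ell$ of type $A_{2\ell+2}$ with
\[
\dim M_\ell=2^{\ell+2}(\ell+1),\qquad \dim H^\bullet(\GG(M_\ell[n]))\geq\binom{n+4^{\ell-1}}{4^{\ell-1}}.
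\]
The conjecture allows growth of degree at most $\dim M_\ell$ in $n$, so it fails once $\ell\geq8$. We then move these examples into types $A_6$ and $D_5$, multiplying the dimension by at most $27$. As a result, the conjecture fails whenever $\Gamma$ is not one of $A_1,\ldots,A_5,D_4$. These are exactly the types in which $\Lambda$ is wild, cf. \cite[\S3]{gls}. It fails even if the torus action is ignored and only large $n$ are considered.

The failure for $M_\ell$ comes from odd cohomology. Each summand of $M_\ell$ satisfies the conjecture, and $M_\ell$ itself satisfies the version in which both sides are replaced by Euler characteristics (Proposition \ref{P:Euler}). We do not decide the conjecture in types $A_2,\ldots,A_5$ and $D_4$. We also make no claim about modules that are general in an irreducible component, or about the Euler characteristic version for arbitrary $M$.

\subsection{} Section \ref{S:Prelim} states the conjecture and the growth bound it implies. Section \ref{S:Words} introduces the modules attached to words. In Section \ref{S:Main} we define $M_\ell$ and state the main theorem. Section \ref{S:Components} counts irreducible components, and Section \ref{S:Construction} completes the construction type by type. Appendix \ref{S:Appendix} computes the Euler characteristics and is not needed for the counterexamples.

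\section{Preprojective Algebras and MV Cycles}\label{S:Prelim}

\subsection{Root Data and Modules} Let $I$ be the set of nodes of $\Gamma$, and write $i\sim j$ for adjacent nodes. Let $\alpha_i$ be the simple roots. For $\nu=\sum_i\nu_i\alpha_i$, put $\height\nu=\sum_i\nu_i$.

A \emph{$\Lambda$-module} is a finite dimensional complex vector space $M=\bigoplus_{i\in I}M_i$ with linear maps $x_{ji}:M_i\to M_j$ for $i\sim j$, called arrows, such that
\begin{equation}\label{E:Relation}
\sum_{j\sim i}x_{ij}x_{ji}=0\qquad\mbox{for all }i\in I.
\end{equation}
This is the usual preprojective relation for a bipartite orientation of $\Gamma$. The dimension vector of $M$ is $\dimv M=\sum_i(\dim M_i)\alpha_i$.

Put $R_n=\C[t]/t^n$, and write $V[n]=V\otimes R_n$ for any vector space $V$. All dimensions are taken over $\C$. Let $\GG_\mu(M[n])$ be the projective variety of $\Lambda\otimes R_n$-submodules of $M[n]$ of dimension vector $\mu$, and let $\GG(M[n])$ be the disjoint union of these varieties. With complex coefficients, set
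\[
\beta(M,n)=\dim H^\bullet(\GG(M[n])).
\]

\subsection{The Conjecture} Let $T^\vee$ be the maximal torus of $G^\vee$, and let $\Gr=G^\vee((t))/G^\vee[[t]]$. We write $L_\gamma$ for the $T^\vee$-fixed points of $\Gr$ and $S^\gamma_\pm=N^\vee_\pm((t))L_\gamma$ for the semi-infinite orbits. For $\nu$ in the positive root cone, the variety
\[
\ZZ_\nu=\overline{S_+^0\cap S_-^{-\nu}}
\]
is projective of pure dimension $\height\nu$. Its irreducible components are the \emph{stable MV cycles} of weight $-\nu$; see \cite[Theorem 3.2]{mv} and \cite[\S\S5--6]{bkk}. Let $\OO(1)$ be the basic ample line bundle on $\Gr$. As in \cite{bkk}, we identify roots with coroots and give $H^\bullet(\GG_\mu(M[n]))$ the $T^\vee$-weight $-\mu$.

\begin{cnj}\cite[Conjecture 1.10]{bkk}\label{C:BKK}
For every $\Lambda$-module $M$ of dimension vector $\nu$, there is a coherent sheaf $\F_M$ supported on $\ZZ_\nu$ such that $H^0(\Gr,\F_M\otimes\OO(n))\cong H^\bullet(\GG(M[n]))$ as $T^\vee$-representations, for all $n$.
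\end{cnj}

We use only one consequence.

\begin{lem}\label{L:Growth}
If Conjecture \ref{C:BKK} holds for $M$, then $\beta(M,n)=O(n^{\dim M})$ as $n\to\infty$.
\end{lem}

\begin{pff}
For large $n$, the number $\dim H^0(\Gr,\F_M\otimes\OO(n))$ is given by the Hilbert polynomial of $\F_M$. Its degree is at most $\dim\ZZ_\nu=\height\nu=\dim M$.
\end{pff}

\subsection{Lower Bounds for Betti Numbers} Varieties may be reducible. Let $\irr(Y)$ be the number of irreducible components of $Y$. Then $\irr(Y')\leq\irr(Y)$ whenever $Y'$ is open in $Y$, or there is a surjective morphism $Y\to Y'$. The following facts are standard.

\begin{lem}\label{L:Topology}
Let $Y$ be a complex projective variety.
\begin{enumerate}
\item $\dim H^{\mathrm{even}}(Y)\geq\irr(Y)$.
\item If $\C^\times$ acts on $Y$, then $\dim H^\bullet(Y)\geq\dim H^\bullet(Y^{\C^\times})$.
\end{enumerate}
\end{lem}

\begin{pff}
For each irreducible component $Y_a$, let $U_a$ be the set of smooth points of $Y_a$ that lie on no other component. It is open in $Y$. Restriction to the Borel--Moore homology of $U_a$ sends the fundamental class $[Y_a]$ to a nonzero class, and sends $[Y_b]$ to zero for $b\neq a$. So the fundamental classes are linearly independent, which gives (1). Part (2) is the usual consequence of the localization theorem for the unit circle \cite[Chapter IV]{bor}.
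\end{pff}

\section{Words and Thin Modules}\label{S:Words}

\subsection{The Module of a Word} In this section $\Gamma$ has type $A_{\ell+1}$, with nodes $0,1,\ldots,\ell$ in order. Consider words $u=[u_\ell,\ldots,u_1]$ in two letters $-$ and $+$. Let $W(u)$ have a basis $b_0,\ldots,b_\ell$, with $b_j$ at the node $j$, and define the arrows by
\[
\begin{array}{lll}
x_{j,j-1}b_{j-1}=b_j,&x_{j-1,j}b_j=0,&\mbox{if }u_j=+,\\
x_{j,j-1}b_{j-1}=0,&x_{j-1,j}b_j=b_{j-1},&\mbox{if }u_j=-.
\end{array}
\]
Every product $x_{ij}x_{ji}$ vanishes, so \eqref{E:Relation} holds. In type $A$, a \emph{thin} module will mean a module $W(u)$ placed on an interval of the diagram.

These are the counterparts of homogeneous quiver Hecke modules. Each composition series of $W(u)$ determines an ordering of the nodes, and the sum of these orderings is the character of a homogeneous module \cite{kr1}. For constant $u$ the sum is $[0,\ldots,\ell]$ or its reverse, the type $A$ cuspidal character of \cite[\S5.1]{hmm}. Direct sums of $\Lambda$-modules correspond to shuffle products of characters \cite{gls}.

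\subsection{Lexicographic Triangularity} Put $-<+$ and compare words from the right. That is, $u'<u$ if $u'_j<u_j$ for the least $j$ with $u'_j\neq u_j$. The next lemma is a special case of the description of maps between string modules \cite{gp,cb}.

\begin{lem}\label{L:Lex}
There is a homomorphism $W(u)\to W(u')$ that is nonzero at the node $0$ if, and only if, $u'\leq u$.
\end{lem}

\begin{pff}
An $I$-graded linear map has the form $b_j\mapsto c_jb'_j$. It commutes with the two arrows between $j-1$ and $j$ exactly when
\[
\begin{array}{ll}
c_{j-1}=c_j&\mbox{if }u_j=u'_j,\\
c_j=0&\mbox{if }(u_j,u'_j)=(+,-),\\
c_{j-1}=0&\mbox{if }(u_j,u'_j)=(-,+).
\end{array}
\]
If $u=u'$, take the identity. Otherwise let $j$ be least with $u_j\neq u'_j$, so that $c_0=\cdots=c_{j-1}$. If $u'>u$, the third condition gives $c_0=0$. If $u'<u$, take $c_i=1$ for $i<j$ and $c_i=0$ for $i\geq j$.
\end{pff}

From now on, fix $\ell\geq1$ and put
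\[
k=2^\ell,\qquad h=k/2,\qquad W=\bigoplus_uW(u),
\]
where the sum is over all $k$ words. Identify the component $W_0$ with $\C^k$ by listing the vectors $b_0\in W(u)$ in increasing order of $u$. Let $\bb$ be the algebra of upper triangular $k\times k$ matrices. Lemma \ref{L:Lex} gives the following at once.

\begin{cor}\label{C:Borel}
The restriction map $\End_\Lambda(W)\to\End(W_0)$, $P\mapsto P_0$, has image $\bb$.
\end{cor}

\section{Sums of Thin Modules and their Submodule Varieties}\label{S:Main}

\subsection{The Main Theorem}\label{SS:Main} Label the nodes of $A_{2\ell+2}$, in order, as
\[
\ell,\ldots,1,0,\;0',1',\ldots,\ell'.
\]
Define $M_\ell$ to be $W\oplus W$ on the unprimed half and $W\oplus W$ on the primed half. On the central edge, set
\begin{equation}\label{E:Central}
x_{0'0}(v,w)=(w,0)\quad(v,w\in W_0),\qquad x_{00'}=0.
\end{equation}
Again every product $x_{ij}x_{ji}$ vanishes, so $M_\ell$ is a $\Lambda$-module. It is a direct sum of $3k$ thin modules. For each word $u$, there is one copy of $W(u)$ on each half, and a third summand formed by joining two further copies across the central edge.

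\begin{thm}\label{T:Main}
\begin{enumerate}
\item We have $\dim M_\ell=4k(\ell+1)$, and for all $n\geq1$,
\[
\beta(M_\ell,n)\geq\dim H^{\mathrm{even}}(\GG(M_\ell[n]))\geq\binom{n+h^2}{h^2}.
\]
\item Let $\Gamma$ be of type $A_r$ with $r\geq6$, $D_r$ with $r\geq5$, $E_6$, $E_7$ or $E_8$. For every $\ell$ there is a module $M'_\ell$ of type $\Gamma$ such that $\dim M'_\ell\leq108k(\ell+1)$ and $\beta(M'_\ell,n)\geq\binom{n+h^2}{h^2}$ for all $n\geq1$.
\item Conjecture \ref{C:BKK} is false for $M_\ell$ when $\ell\geq8$, and for $M'_\ell$ when $\ell\geq13$.
\end{enumerate}
\end{thm}

\begin{pff}
Part (1) is proved in \S\ref{SS:LargeA}, and part (2) in \S\ref{SS:Remaining}. The lower bound is a polynomial in $n$ of degree $h^2=k^2/4$. This degree exceeds $4k(\ell+1)$ when $2^\ell>16(\ell+1)$, which holds for $\ell\geq8$. It exceeds $108k(\ell+1)$ when $2^\ell>432(\ell+1)$, which holds for $\ell\geq13$. So (3) follows from Lemma \ref{L:Growth}.
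\end{pff}

The ratio $h^2/\dim M'_\ell$ is unbounded. Hence the conjecture cannot be repaired by allowing $\F_M$ any support whose dimension is bounded by a linear function of $\dim M$.

\subsection{Euler Characteristics} The next proposition locates the failure. It is assembled from standard results in Appendix \ref{S:Appendix}.

\begin{prp}\label{P:Euler}
Let $\Gamma$ be of type $A$, and let $M$ be a direct sum of thin modules, with $\dimv M=\nu$.
\begin{enumerate}
\item $0\leq\chi(\GG(M[n]))\leq(n+1)^{\dim M}$.
\item There is a $T^\vee$-stable closed subscheme $Z\subset\Gr$, supported on $\ZZ_\nu$, such that for all $n\geq0$ and all $\mu$,
\[
\sum_p(-1)^p\dim H^p(Z,\OO(n))_{-\mu}=\chi(\GG_\mu(M[n])).
\]
\item If $M$ is thin, then Conjecture \ref{C:BKK} holds with $\F_M=\OO_Z$.
\end{enumerate}
\end{prp}

Combining this with Theorem \ref{T:Main}, we obtain

\begin{cor}
The class of modules satisfying Conjecture \ref{C:BKK} is not closed under direct sums. Moreover,
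\[
\dim H^{\mathrm{odd}}(\GG(M_\ell[n]))\geq\binom{n+h^2}{h^2}-(n+1)^{4k(\ell+1)}.
\]
\end{cor}

\section{Identification of Irreducible Components}\label{S:Components}

\subsection{Triangular Pairs} Fix $n\geq1$. In this section we count irreducible components of the variety
\[
\X=\{(P,Q)\in\bb[n]\times\bb[n]\mid PQ=0\}.
\]
Let $F=R_n^k$, and let $F_j\subset F$ be the $R_n$-span of the first $j$ standard basis vectors. Thus $\bb[n]$ consists of the $R_n$-linear maps preserving every $F_j$.

Let $\gamma=(\gamma_1,\ldots,\gamma_k)$ be a sequence of integers with $0\leq\gamma_j\leq n$ and $\sum_j\gamma_j=nh$. Put $d_j=\sum_{i\leq j}(n-\gamma_i)$, and define
\begin{align*}
\K_\gamma&=\{R_n\mbox{-submodules }K\subset F\mid\dim(K\cap F_j)=d_j\mbox{ for all }j\},\\
\X_\gamma&=\{(P,Q)\in\X\mid\dim Q(F_j)\geq d_j\mbox{ and }\dim P(F_j)\geq jn-d_j\mbox{ for all }j\}.
\end{align*}
The set $\K_\gamma$ is locally closed in a Grassmannian, and $\X_\gamma$ is open in $\X$.

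\begin{lem}\label{L:Exact}
The sets $\X_\gamma$ are pairwise disjoint, and $(P,Q)\mapsto Q(F)$ is a surjective morphism $\X_\gamma\to\K_\gamma$.
\end{lem}

\begin{pff}
Let $(P,Q)\in\X_\gamma$. Since $PQ=0$, we have $Q(F_j)\subset F_j\cap\ker P$. The left side has dimension at least $d_j$. The right side has dimension $jn-\dim P(F_j)\leq d_j$. Therefore
\[
Q(F_j)=F_j\cap\ker P,\qquad\dim Q(F_j)=d_j.
\]
In particular, $Q$ determines $\gamma$. Taking $j=k$ gives $Q(F)=\ker P$, so $Q(F)\in\K_\gamma$. The map is a morphism because $Q$ has constant rank on $\X_\gamma$.

Now let $K\in\K_\gamma$. The module $(K\cap F_j)/(K\cap F_{j-1})$ embeds in $F_j/F_{j-1}\cong R_n$, so it is cyclic. Choose $q_j\in K\cap F_j$ generating it, and let $Q$ have columns $q_1,\ldots,q_k$. Then $Q$ is upper triangular, and $Q(F_j)=K\cap F_j$ for all $j$.

For a submodule $K'\subset F$, let $K'^\perp$ be the module of row vectors over $R_n$ that annihilate $K'$. In the same way, $(K^\perp\cap F_{j-1}^\perp)/(K^\perp\cap F_j^\perp)$ is cyclic. Choose $p_j\in K^\perp\cap F_{j-1}^\perp$ generating it, and let $P$ have rows $p_1,\ldots,p_k$. Then $P$ is upper triangular and its rows generate $K^\perp$. Since $R_n$ is self-injective, $\ker P=K$. It follows that $PQ=0$ and $\dim P(F_j)=jn-d_j$. So $(P,Q)$ lies in $\X_\gamma$ and maps to $K$.
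\end{pff}

\subsection{MV Cycles for $GL_k$} Let $V(\lambda)$ be the irreducible representation of $GL_k$ with highest weight
\[
\lambda=(\underbrace{n,\ldots,n}_h,\underbrace{0,\ldots,0}_h).
\]
We use the following theorem of Mirkovi\'c and Vilonen \cite[Theorem 3.2, Corollary 7.4]{mv}. In the affine Grassmannian of $GL_k$, the intersection of the Schubert variety $\overline{\Gr^\lambda}$ with the semi-infinite orbit $S_+^\gamma$ is equidimensional, and it has exactly $\dim V(\lambda)_\gamma$ irreducible components.

\begin{lem}\label{L:MV}
We have $\sum_\gamma\irr(\K_\gamma)=\dim V(\lambda)$.
\end{lem}

\begin{pff}
Taking preimages identifies the submodules $K\subset F$ of codimension $nh$ with the lattices $L$ of colength $nh$ such that
\[
t^n\C[[t]]^k\subset L\subset\C[[t]]^k.
\]
The possible types of $L$ are the partitions of $nh$ into at most $k$ parts, each at most $n$. These are exactly the dominant weights below $\lambda$, so the lattices form $\overline{\Gr^\lambda}$.

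The condition $K\in\K_\gamma$ says that the $j$th graded piece of $L$ for the standard flag is $t^{\gamma_j}\C[[t]]$, for every $j$. This is the condition $L\in S_+^\gamma$. Hence $\irr(\K_\gamma)=\dim V(\lambda)_\gamma$. Every weight of $V(\lambda)$ is among the sequences $\gamma$, and the lemma follows.
\end{pff}

\subsection{Counting Good Words} In type $A_{k-1}$, with nodes $1,\ldots,k-1$, the good Lyndon words are the segments $[i,\ldots,j]$, and the good words are their non-increasing products \cite{lec,hmm}. At $q=1$, the dual root vector of $[i,\ldots,j]$ is the entry $z_{i,j+1}$ of a unitriangular matrix. The dual PBW vector of a good word is the corresponding monomial in these entries.

Exactly $h^2$ segments contain the letter $h$. So there are $\binom{n+h^2}{h^2}$ good words with at most $n$ Lyndon factors, all of which contain $h$.

\begin{prp}\label{P:Count}
We have $\irr(\X)\geq\dim V(\lambda)\geq\binom{n+h^2}{h^2}$.
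\end{prp}

\begin{pff}
Lemmas \ref{L:Exact} and \ref{L:MV} give
\[
\irr(\X)\geq\sum_\gamma\irr(\X_\gamma)\geq\sum_\gamma\irr(\K_\gamma)=\dim V(\lambda).
\]
The dual of $V(\lambda)$ is the degree $n$ part of the Pl\"ucker ring of the Grassmannian of $h$-planes in $\C^k$. Restrict it to the chart of row spaces of matrices $(1\mid z)$, where $z=(z_{ij})_{i\leq h<j}$. Up to sign, the constant $1$ and each $z_{ij}$ are Pl\"ucker coordinates. Hence the image contains every monomial of degree at most $n$ in the $z_{ij}$. These are the linearly independent monomials attached to the good words just counted.
\end{pff}

\section{Construction of the Counterexamples}\label{S:Construction}

\subsection{Type $A_{2\ell+2}$}\label{SS:LargeA} We prove Theorem \ref{T:Main}(1). The module $M_\ell$ has dimension $2k$ at each of its $2\ell+2$ nodes, so $\dim M_\ell=4k(\ell+1)$.

Let $\U\subset\GG(M_\ell[n])$ be the open set of submodules that, at every node, are complementary to the second summand of $W[n]\oplus W[n]$. An $I$-graded subspace with this property has the form
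\[
\{(v,Qv)\mid v\in W[n]\}\quad\mbox{and}\quad\{(v,Pv)\mid v\in W[n]\}
\]
on the unprimed and primed halves respectively, for unique graded linear maps $Q$ and $P$. It is stable under $t$ and the noncentral arrows exactly when $P,Q\in\End_\Lambda(W)\otimes R_n$.

By \eqref{E:Central}, the arrow $x_{0'0}$ sends $(v,Q_0v)$ to $(Q_0v,0)$. This vector lies in the graph of $P_0$ if, and only if, $P_0Q_0v=0$. The arrow $x_{00'}$ imposes no condition. Thus
\[
\U\cong\{(P,Q)\in(\End_\Lambda(W)\otimes R_n)^2\mid P_0Q_0=0\}.
\]
By Corollary \ref{C:Borel}, the map $(P,Q)\mapsto(P_0,Q_0)$ is a surjective morphism $\U\to\X$. Lemma \ref{L:Topology}(1) and Proposition \ref{P:Count} now give
\begin{equation}\label{E:Bound}
\dim H^{\mathrm{even}}(\GG_\mu(M_\ell[n]))\geq\irr(\U)\geq\irr(\X)\geq\binom{n+h^2}{h^2},
\end{equation}
where $\mu=nk\sum_i\alpha_i$. This proves Theorem \ref{T:Main}(1).

\subsection{Reduction to an Operator and a Subspace} To lower the rank we use reductions of the kind familiar from proofs of wildness. Similar constructions realize projective varieties as quiver Grassmannians \cite{rei,rin}. Here we must also keep track of dimensions and of the action of $t$.

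A \emph{triple} $(X,A,B)$ consists of a finite dimensional vector space $X$, an operator $A$ on $X$, and a subspace $B\subset X$. Let $\Y^n_{d,d'}$ be the projective variety of pairs of $R_n$-submodules $Y'\subset Y\subset X[n]$ such that
\[
AY\subset Y,\qquad Y'\subset B[n],\qquad\dim Y=d,\qquad\dim Y'=d'.
\]
We will use the fact that a bijective morphism of complex projective varieties is a homeomorphism.

\begin{lem}\label{L:Triple}
Let $M$ be a module of type $A$. There is a triple with $\dim X\leq3\dim M$ such that every $\GG_\mu(M[n])$ is homeomorphic to an open and closed subset of some $\Y^n_{d,d'}$.
\end{lem}

\begin{pff}
For each ordered pair $i\sim j$, let $M_j^i$ be a copy of $M_j$. Put
\[
X=\bigoplus_iM_i\;\oplus\;\bigoplus_{i\sim j}M^i_j.
\]
Each node has at most two neighbours, so $\dim X\leq3\dim M$. Let $A$ act on the displayed summands by pairwise distinct scalars. Let $B$ be the graph of the map
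\[
\bigoplus_iM_i\to\bigoplus_{i\sim j}M_j^i,\qquad m\mapsto(m_j+x_{ji}m_i)_{i\sim j}.
\]

An $A$-stable submodule $Y$ is a direct sum of submodules $Y_i\subset M_i[n]$ and $Y_j^i\subset M_j^i[n]$, and the dimensions of these are locally constant. Take $d'=\height\mu$ and $d=\height\mu+\sum_{i\sim j}\mu_j$. Consider the open and closed subset of $\Y^n_{d,d'}$ on which $\dim Y_i=\mu_i$ and $\dim Y^i_j=\mu_j$.

For a point $(Y,Y')$ of this subset, the projection $Y'\to\bigoplus_iY_i$ is injective, since $B$ is a graph. By dimension it is bijective. Hence $Y^i_j$ contains $m_j+x_{ji}m_i$ for all $m\in\bigoplus_iY_i$, so it contains both $Y_j$ and $x_{ji}Y_i$. By dimension again, $Y_j^i=Y_j$, and so $x_{ji}Y_i\subset Y_j$. Thus $\bigoplus_iY_i$ is a point of $\GG_\mu(M[n])$, and it determines $(Y,Y')$. Conversely, the same formulas produce such a pair from any point of $\GG_\mu(M[n])$.
\end{pff}

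In the next two subsections we turn a triple into a $\Z$-graded $\Lambda$-module $M'$ whose arrows have degree $1$. We write $(p,i)$ for its component of degree $p$ at the node $i$. Components and maps that are not listed are zero. We give $t$ degree $0$.

A graded submodule of $M'[n]$ has \emph{size} $(d,d')$ if it has dimension $d$ in each component listed as $X$, dimension $2d$ in the component $X\oplus X$, and dimension $d'$ in the component $B$.

\subsection{Type $A_6$}\label{SS:A6} Number the nodes $1,\ldots,6$ in order. The components of $M'$ are
\[
(0,6)=B,\qquad(1,3)=X\oplus X,
\]
and a copy of $X$ at each of $(0,2)$, $(0,4)$, $(1,1)$, $(1,5)$, $(2,2)$, $(2,4)$. The arrows are
\[
\begin{array}{ll@{\qquad}ll}
(0,2)\to(1,1):&x\mapsto x,&(1,1)\to(2,2):&x\mapsto-x,\\
(0,2)\to(1,3):&x\mapsto(0,x),&(1,3)\to(2,2):&(x,y)\mapsto x+y,\\
(0,4)\to(1,3):&x\mapsto(x,0),&(1,3)\to(2,4):&(x,y)\mapsto Ax+y,\\
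(0,4)\to(1,5):&x\mapsto x,&(1,5)\to(2,4):&x\mapsto-Ax,\\
(0,6)\to(1,5):&x\mapsto x.&&
\end{array}
\]
Relation \eqref{E:Relation} has degree $2$, so it needs checking only at the nodes $2$ and $4$. There it reads $-x+x=0$ and $Ax-Ax=0$. Also $\dim M'\leq9\dim X$.

Take a graded submodule of size $(d,d')$, with components $Y_1$ at $(0,4)$ and $Y_2$ at $(0,2)$. By dimension, its component at $(1,3)$ is $Y_1\oplus Y_2$. Its component at $(2,2)$ contains $Y_1+Y_2$ and has dimension $d$, so $Y_1=Y_2$. Call this space $Y$. Every remaining component of dimension $d$ contains $Y$, and so equals $Y$. The arrow $(1,3)\to(2,4)$ then gives $AY\subset Y$. The component at $(0,6)$ is a submodule $Y'\subset Y\cap B[n]$.

Conversely, each $(Y,Y')\in\Y^n_{d,d'}$ gives a graded submodule in this way. So the graded submodules of size $(d,d')$ form a variety homeomorphic to $\Y^n_{d,d'}$.

\subsection{Type $D_5$}\label{SS:D5} Let $0$, $1$ and $3$ be adjacent to the branch node $2$, and let $4$ be adjacent to $3$. The components of $M'$ are
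\[
(0,0)=B,\qquad(1,2)=X\oplus X,
\]
and a copy of $X$ at each of $(0,3)$, $(1,4)$, $(2,0)$, $(2,1)$, $(2,3)$. The arrows are
\[
\begin{array}{ll@{\qquad}ll}
(0,0)\to(1,2):&x\mapsto(x,0),&(1,2)\to(2,0):&(x,y)\mapsto y,\\
(0,3)\to(1,2):&x\mapsto(x,Ax),&(1,2)\to(2,1):&(x,y)\mapsto x,\\
(0,3)\to(1,4):&x\mapsto x,&(1,2)\to(2,3):&(x,y)\mapsto x+y,\\
&&(1,4)\to(2,3):&x\mapsto-x-Ax.
\end{array}
\]
Relation \eqref{E:Relation} needs checking only at the nodes $0$ and $3$. At $0$ the composite is zero, and at $3$ the relation reads $(x+Ax)+(-x-Ax)=0$. Also $\dim M'\leq8\dim X$.

Take a graded submodule of size $(d,d')$, with components $Y_1$ at $(2,1)$ and $Y_2$ at $(2,0)$. Its component at $(1,2)$ lies in $Y_1\oplus Y_2$, and equals it by dimension. Its component at $(2,3)$ contains $Y_1+Y_2$, so this component, $Y_1$ and $Y_2$ are all the same space $Y$. The component at $(0,3)$ is mapped into $Y\oplus Y$ by $x\mapsto(x,Ax)$. Hence it equals $Y$, and $AY\subset Y$. The component at $(1,4)$ is then $Y$, and the component at $(0,0)$ is a submodule $Y'\subset Y\cap B[n]$.

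The converse is again immediate. So the graded submodules of size $(d,d')$ form a variety homeomorphic to $\Y^n_{d,d'}$.

\subsection{The Remaining Types}\label{SS:Remaining} We prove Theorem \ref{T:Main}(2). Each diagram listed there contains $A_6$ or $D_5$ as a full subdiagram. Extending a module by zero changes neither its dimension nor its submodules, so we may assume that $\Gamma$ is $A_6$ or $D_5$.

Apply Lemma \ref{L:Triple} to $M_\ell$, and let $M'_\ell$ be the module built from the resulting triple in \S\ref{SS:A6} or \S\ref{SS:D5}. Then
\[
\dim M'_\ell\leq27\dim M_\ell=108k(\ell+1).
\]

Let $z\in\C^\times$ act on the degree $p$ part of $M'_\ell[n]$ by $z^p$. This action commutes with $t$ and rescales the arrows, so it induces an action on $\GG(M'_\ell[n])$. The fixed points are the graded submodules, and those of a given size form an open and closed subset of the fixed locus. Therefore every $\GG_\mu(M_\ell[n])$ is homeomorphic to an open and closed subset of the fixed locus. With $\mu$ as in \eqref{E:Bound}, Lemma \ref{L:Topology}(2) gives
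\[
\beta(M'_\ell,n)\geq\dim H^\bullet(\GG_\mu(M_\ell[n]))\geq\binom{n+h^2}{h^2}.
\]
This completes the proof of Theorem \ref{T:Main}.

\appendix

\section{Calculations}\label{S:Appendix}

We prove Proposition \ref{P:Euler}. Write $M=\bigoplus_sM^s$ with each $M^s$ thin, and put
\[
\chi_n(M)=\sum_\mu\chi(\GG_\mu(M[n]))\,e^{-\mu}.
\]

\subsection{Fixed Points} If $M$ is thin, a submodule of $M[n]$ is an ideal of $R_n$ at each node of the support. So it is determined by its dimension vector, and each $\GG_\mu(M[n])$ is a point or empty. The submodules are the spaces $\bigoplus_{p<n}t^pU^p$, where $U^0\subset\cdots\subset U^{n-1}$ is a chain of submodules of $M$. There are at most $(n+1)^{\dim M}$ of them.

In general, the torus that rescales the summands acts on $\GG(M[n])$, with fixed locus $\prod_s\GG(M^s[n])$. Hence
\begin{equation}\label{E:Product}
\chi_n(M)=\prod_s\chi_n(M^s),
\end{equation}
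and part (1) follows.

\subsection{Thin Modules} Let $M$ be thin, of dimension $m$. Draw one box for each node of its support. Put the box $j$ to the right of the box $j-1$ if the nonzero arrow goes from $j$ to $j-1$, and above it otherwise. The result is a skew shape $\kappa/\kappa'$ joining two opposite corners of a $d\times(m+1-d)$ rectangle. The submodules of $M$ correspond to the partitions between $\kappa'$ and $\kappa$.

The Levi subgroup attached to the support of $M$ has a minuscule orbit in $\Gr$ isomorphic to the Grassmannian of $d$-planes in $\C^{m+1}$. On this orbit $\OO(1)$ is the Pl\"ucker bundle, and the semi-infinite orbits cut out the Schubert cells and the opposite Schubert cells. Let $Z$ be the Richardson variety of $\kappa/\kappa'$, translated so that the fixed point $\kappa'$ becomes $L_0$. It is a stable MV cycle of weight $-\nu$, and its fixed points are the $L_{-\dimv U}$ for submodules $U\subset M$.

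By standard monomial theory \cite{bl}, $H^p(Z,\OO(n))=0$ for $p>0$ and $n\geq0$. Moreover, $H^0(Z,\OO(n))$ has a basis indexed by the chains $U^0\subset\cdots\subset U^{n-1}$, and the basis vector of a chain has weight $-\sum_p\dimv U^p$. This proves (3), and also (2) for thin modules. The cominuscule Schubert case is \cite[Theorem 1.9]{bkk}.

\subsection{Direct Sums} Suppose that $Z'$ and $Z''$ satisfy (2) for two modules of dimension vectors $\nu'$ and $\nu''$, and that their supports are unions of stable MV cycles. The Beilinson--Drinfeld Grassmannian over $\mathbb A^1$ has fibre $\Gr\times\Gr$ away from $0$, and fibre $\Gr$ at $0$. In it, take the scheme-theoretic closure of $Z'\times Z''\times(\mathbb A^1\setminus0)$. This closure is flat and projective over $\mathbb A^1$. Its fibre $Z$ at $0$ is $T^\vee$-stable, and is supported on a union of stable MV cycles of weight $-\nu'-\nu''$ \cite[\S7]{bkk}.

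The bundle $\OO(1)$ extends equivariantly over the family, and restricts to $\OO(1)\boxtimes\OO(1)$ away from $0$ \cite[\S3.1]{zhu}. By flatness, the equivariant Euler characteristic of $\OO(n)$ on $Z$ is the product of those on $Z'$ and $Z''$. Together with \eqref{E:Product}, this proves (2) by induction on the number of summands.

\end{document}
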